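\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand\dd{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Var}{Var}

\title[Maximal instability in the energy space]{Maximal instability of the half-wave and Szeg\H{o} flows in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The defocusing cubic half-wave equation and the cubic Szeg\H{o} equation generate continuous flows on the energy space $H^{1/2}$. These flows are Lipschitz on bounded sets above this regularity, and uniform continuity is known to fail below it. We decide the endpoint case, both on the line and on the circle.

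At every nonzero time, every ball of radius $r$ in the energy space contains arbitrarily close data whose solutions are almost $2r$ apart, and the value $2r$ is optimal. In particular, the flow maps are nowhere locally uniformly continuous and nowhere Fr\'echet differentiable. The proof rests on a power dilation of the frequency variable, under which the equations converge to a triangular system of ordinary differential equations.
\end{abstract}

\maketitle

\section{Introduction}

Once an evolution equation is known to have a continuous solution map, it is natural to ask whether this map is uniformly continuous on bounded sets. A solution map produced by the contraction principle is locally Lipschitz. Failure of local uniform continuity therefore shows that, in the given space, the equation cannot be treated as a perturbation of its linear part (see~\cite{CCT,Tz}). The failure can be measured. Given a map $\Phi$ between normed spaces and a subset $B$ of its domain, we call
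\begin{equation*}
\omega(\Phi,B)=\lim_{\delta\to0^+}\sup\big\{\|\Phi f-\Phi g\|: f,g\in B,\ \|f-g\|\le\delta\big\}
\end{equation*}
the \emph{defect of uniform continuity} of $\Phi$ on $B$. It vanishes if and only if $\Phi$ is uniformly continuous on $B$.

We study this quantity for two basic Hamiltonian equations without dispersion, posed on $\R$ or on $\T=\R/2\pi\Z$. They are the cubic half-wave equation
\begin{equation}\label{E:hw}
i\partial_tu=|D|u+|u|^2u,\qquad D=-i\partial_x,
\end{equation}
and the cubic Szeg\H{o} equation
\begin{equation}\label{E:szego}
i\partial_tu=\Pi(|u|^2u),\qquad u=\Pi u,
\end{equation}
where $\Pi$ is the projection onto nonnegative frequencies. Their conservation laws control the norm of $H^{1/2}$, and both are globally well posed at this regularity \cite{GG10,GG12,Po}. In one dimension $H^{1/2}$ is the limiting Sobolev space. Its elements are exponentially integrable but need not be bounded. Accordingly, the flows are constructed by compactness, and their uniqueness and continuity come from an argument of Yudovich~\cite{Yu}, which gives no modulus of continuity in $H^{1/2}$.

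More is known on either side of the energy space. For $s>1/2$, the space $H^s$ is an algebra and both flows are Lipschitz on its bounded subsets. Below $H^{1/2}$, G\'erard and Grellier~\cite{GG10} used explicit solutions to show that uniform continuity fails for \eqref{E:szego} on the circle. Georgiev, Tzvetkov and Visciglia~\cite{GTV} transferred this to \eqref{E:hw} on the circle for $1/4<s<1/2$. Choffrut and Pocovnicu~\cite{CP} treated both equations on the line for $0<s<1/2$.

None of these results covers the energy space itself, and to our knowledge this case has remained undecided. For $s<1/2$, a bounded subset of $H^s$ may contain a single bump of very large height, on which the nonlinearity acts quickly. For $s=1/2$, the height of a bump living at one scale is controlled by its norm. A large height must then be accumulated over very many scales, and one has to follow the interaction of all of them.

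We answer the question in the negative and compute the defect exactly. Let $\Phi_t$ be the flow of \eqref{E:hw} or \eqref{E:szego}, on the line or on the circle, and let the energy space carry the norm $\|f\|^2=\int(1+|\xi|)|\hat f(\xi)|^2\dd\xi$. We prove in Theorem~\ref{T:main} that
\begin{equation}\label{E:main}
\omega(\Phi_t,B)=2r\quad\text{for every $t\ne0$ and every ball $B$ of radius $r$.}
\end{equation}
The defect thus equals the diameter of the ball, wherever the ball is centered and however small it is. This is what we mean by \emph{maximal instability}. For example, the Szeg\H{o} flow preserves the norm, yet it sends arbitrarily close points to almost antipodal ones. The lower bound extends to all odd powers and both signs of the nonlinearity (Theorem~\ref{T:powers}). For higher powers it holds along a sequence of times tending to zero, and at any fixed time up to which regular solutions exist. We do not settle the global existence problem for those powers.

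The proof has two parts. We first show that a wave packet of very high frequency, riding on a regular solution $u$ of \eqref{E:hw}, is rotated by the angle $2\int_0^t|u(t',t')|^2\dd t'$. Producing instability through the phase that a low frequency imprints on a high one is an idea of Koch and Tzvetkov~\cite{KT}. We then show that this angle is unbounded on every ball of the energy space. Unbounded functions in limiting Sobolev spaces have been used to prove instability before, for wave maps~\cite{DG} and for Schr\"odinger equations with exponential nonlinearity~\cite{CIMM}. To reach the angle $\pi$, however, we must follow such a function beyond the time during which the nonlinearity is a small perturbation.

For this we use the substitution $\xi\mapsto\xi^\kappa$ with $\kappa\to0^+$. It is a Fourier-side version of the power dilation by which Lang, Mihula and Pick \cite[proof of Theorem~4.1]{LMP} concentrate functions in the limiting Sobolev embedding without changing their norms (see also~\cite{Io}). After this substitution, the largest frequency in a product absorbs all the others, and both equations converge to
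\begin{equation}\label{E:limit-intro}
i\partial_\tau\partial_s\phi=2|\phi|^2\partial_s\phi,\qquad s=\kappa\log\xi.
\end{equation}
A small exponent is used in a similar way to simplify a singular integral in Elgindi's work on the Euler equations~\cite{El}. Equation \eqref{E:limit-intro} describes an inextensible planar curve whose tangent turns with angular speed $2|\phi|^2$. An elementary argument shows that the angle through which the tangent turns is unbounded.

\section{Preliminaries}

We treat the line and the circle together. The symbol $\mathrm{d}\xi$ denotes the Lebesgue measure on $\R$ in the first case and the counting measure on $\Z$ in the second. We write $f(x)=\int\hat f(\xi)e^{ix\xi}\dd\xi$, and Lebesgue norms in $x$ are taken with respect to $\mathrm{d}x/2\pi$. We set
\begin{equation*}
\|f\|_{H^s}^2=\int(1+|\xi|)^{2s}|\hat f(\xi)|^2\dd\xi,\qquad \|f\|=\|f\|_{H^{1/2}},\qquad \|f\|_W=\int|\hat f(\xi)|\dd\xi.
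\end{equation*}
The \emph{Wiener algebra} $W$ contains $H^1$, consists of continuous functions, and satisfies $\|f\|_{L^\infty}\le\|f\|_W$. Young's inequality gives
\begin{equation}\label{E:products}
\|fg\|_W\le\|f\|_W\|g\|_W,\qquad \|fg\|_{H^s}\le\|f\|_W\|g\|_{H^s}+\|f\|_{H^s}\|g\|_W
\end{equation}
for $s\in[0,1]$. Interpolation between $L^2$ and $H^1$ gives
\begin{equation}\label{E:multiplier}
\|fg\|\le C\|f\|_{H^1}\|g\|.
\end{equation}

Throughout, $k\in\N$, $\mu\in\{-1,1\}$, and $P$ is either the identity or $\Pi$. We put $X=PH^{1/2}$, $X^1=PH^1$ and $F(z)=\mu|z|^{2k}z$, and we consider the equation
\begin{equation}\label{E:general}
i\partial_tu=|D|u+PF(u),\qquad u(0)=f.
\end{equation}
The group $S(t)=e^{-it|D|}$ is isometric on $W$ and on every $H^s$, and $P$ is a contraction on these spaces. Note that $S(t)f=f(\cdot-t)$ if $f$ has only nonnegative frequencies, whereas $S(-t)f=f(\cdot-t)$ if it has only negative ones.

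By the \emph{cubic case} we mean $k=\mu=1$. If $P$ is the identity, \eqref{E:general} is then \eqref{E:hw}. If $P=\Pi$, then $u$ solves \eqref{E:general} if and only if $u(t,x+t)$ solves \eqref{E:szego}. Translations preserve all the norms we use, so it is enough to study \eqref{E:general}.

By \eqref{E:products} and the contraction principle, every $f\in X^1$ generates a unique maximal solution $u\in C([0,T_f);X^1)$ of \eqref{E:general}. We write $\Phi_tf=u(t)$. The map $f\mapsto u$ is continuous from $\{f\in X^1:T_f>T\}$ to $C([0,T];X^1)$. Since $\|F(u)\|_{H^1}\le(2k+1)\|u\|_W^{2k}\|u\|_{H^1}$, the solution continues as long as it stays bounded in $W$.

\begin{proposition}\label{P:stability}
Let $f\in X^1$ and $v\in C([0,T];W)$. Assume that $\|v(t)\|_W\le R$ and
\begin{equation}\label{E:residual}
\Big\|v(t)-S(t)f+i\int_0^tS(t-t')PF(v(t'))\dd t'\Big\|_W\le\delta
\end{equation}
for every $t\in[0,T]$. Set $\Lambda=(2k+1)(2R)^{2k}$. If $\delta e^{\Lambda T}<R$, then $T_f>T$ and $\|\Phi_tf-v(t)\|_W\le\delta e^{\Lambda T}$ for every $t\in[0,T]$.
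\end{proposition}
\begin{proof}
The map $F$ is $\Lambda$-Lipschitz on the ball $\{\|\cdot\|_W\le2R\}$. As long as $\|\Phi_tf-v(t)\|_W\le R$, Gronwall's inequality therefore gives $\|\Phi_tf-v(t)\|_W\le\delta e^{\Lambda t}<R$. The claim follows by continuity in $t$ and the continuation criterion.
\end{proof}

We shall use the following known facts about the cubic case. Every $f\in X$ generates a unique solution in $C(\R;X)$. The maps $\Phi_t$, $t\in\R$, form a group of homeomorphisms of $X$. We have $T_f=\infty$ for every $f\in X^1$. Finally,
\begin{equation}\label{E:conservation}
\|\Phi_tf\|^2+\tfrac12\|\Phi_tf\|_{L^4}^4\quad\text{is independent of $t$.}
\end{equation}
For \eqref{E:szego}, see \cite{GG10} on the circle and \cite{Po} on the line. For \eqref{E:hw}, see \cite[Proposition~1]{GG12}, and also \cite[Appendix~D]{KLR} and \cite[Theorem~1.6]{Ch} on the line.

The uniqueness proofs in these papers also show that, in the cubic case,
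\begin{equation}\label{E:yudovich}
\|f_n-g_n\|_{L^2}\to0\quad\text{implies}\quad\|\Phi_tf_n-\Phi_tg_n\|_{L^2}\to0
\end{equation}
whenever $\{f_n\}$ and $\{g_n\}$ are bounded in $X$. We recall the argument. Let $U_n=|\Phi_tf_n|+|\Phi_tg_n|$ and $y_n(t)=\|\Phi_tf_n-\Phi_tg_n\|_{L^2}^2$. By \eqref{E:conservation} and the Trudinger inequality $\|f\|_{L^q}\le C\sqrt q\,\|f\|$, $q\ge2$, we have
\begin{equation*}
|y_n'|\le C\|U_n\|_{L^{2q+2}}^{2+2/q}\,y_n^{1-1/q}\le C'q\,y_n^{1-1/q},
\end{equation*}
with $C'$ independent of $n$, $q$ and $t$. Hence $\limsup_ny_n(t)\le(C'|t|)^q$. Letting $q\to\infty$ gives \eqref{E:yudovich} for $|t|<1/C'$, and iteration gives it for all $t$.

\section{General theorem on instability}

For $f\in X^1$ and $t\in[0,T_f)$, we define the \emph{phase} of $f$ by
\begin{equation*}
\Theta_t(f)=(k+1)\int_0^t|u(t',t')|^{2k}\dd t',\qquad u(t,\cdot)=\Phi_tf.
\end{equation*}
It will be detected by the wave packets $h_n\in X^1$ given by
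\begin{equation*}
\hat h_n=n^{-3/2}\,\mathbf 1_{[n^2,n^2+n)},\quad n\in\N.
\end{equation*}
They satisfy $\|h_n\|\to1$ and $\|h_n\|_W=n^{-1/2}$, and they tend to zero weakly in $X$. The following theorem turns a difference of phases into a distance between solutions.

\begin{theorem}\label{T:general}
Let $f,g\in X^1$, $0<T<\min\{T_f,T_g\}$ and $\varrho>0$. Then, for large $n$, the solutions with data $f+\varrho h_n$ and $g+\varrho h_n$ exist on $[0,T]$, and
\begin{multline*}
\lim_{n\to\infty}\|\Phi_T(f+\varrho h_n)-\Phi_T(g+\varrho h_n)\|^2\\
=\|\Phi_Tf-\Phi_Tg\|^2+4\varrho^2\sin^2\frac{\Theta_T(f)-\Theta_T(g)}2.
\end{multline*}
\end{theorem}
\begin{proof}
We begin with two properties of the packets. First,
\begin{equation}\label{E:freeze}
\|(c-c(0))h_n\|\to0\quad\text{for every $c\in H^1$.}
\end{equation}
By \eqref{E:multiplier}, the left-hand side is at most $C\|c\|_{H^1}$, uniformly in $n$. By density, we may thus assume that $\hat c$ is supported in some interval $[-m,m]$. The Fourier transform of $(c-c(0))h_n$ is
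\begin{equation*}
\int\hat c(\zeta)\big(\hat h_n(\cdot-\zeta)-\hat h_n\big)\dd\zeta.
\end{equation*}
For $|\zeta|\le m\le n$, the difference in parentheses is bounded by $n^{-3/2}$ and is supported in a subset of $[0,3n^2]$ of measure at most $2m$. Hence $\|(c-c(0))h_n\|\le\|c\|_W(8m/n)^{1/2}$, which proves \eqref{E:freeze}.

Second, for every $c\in L^1(0,T;H^1)$,
\begin{equation}\label{E:nonresonant}
\sup_{t\in[0,T]}\Big\|\int_0^tS(-t')\big(c(t')\,\overline{S(t')h_n}\big)\dd t'\Big\|\to0.
\end{equation}
By \eqref{E:multiplier}, linearity and density, we may assume that $c(t')=\mathbf 1_J(t')c_0$, where $J$ is an interval and $c_0\in H^1$. The Fourier transform of the integral at $\xi$ is then
\begin{equation*}
\int\hat c_0(\xi+\zeta)\,\hat h_n(\zeta)\int_{J\cap[0,t]}e^{it'(|\xi|+\zeta)}\dd t'\dd\zeta.
\end{equation*}
The inner integral is at most $2n^{-2}$ in modulus. Applying \eqref{E:multiplier} to the function with Fourier transform $|\hat c_0|$, we bound the left-hand side of \eqref{E:nonresonant} by $Cn^{-2}\|c_0\|_{H^1}$.

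Now let $u(t)=\Phi_tf$. We apply Proposition~\ref{P:stability} to the datum $f+\varrho h_n$, with $v=u$ and $\delta=\varrho n^{-1/2}$. For large $n$, it shows that $w_n(t)=\Phi_t(f+\varrho h_n)-u(t)$ is defined on $[0,T]$ and that $\sup_t\|w_n(t)\|_W\to0$. Write
\begin{equation*}
F(u+w_n)-F(u)=aw_n+b\overline{w_n}+R_n,
\end{equation*}
where $a=\mu(k+1)|u|^{2k}$ and $b=\mu k|u|^{2k-2}u^2$ belong to $C([0,T];H^1)$. Every monomial in $R_n$ has degree at least two in $(w_n,\overline{w_n})$. So \eqref{E:products} and \eqref{E:multiplier} give $\|R_n\|\le C\|w_n\|_W\|w_n\|$. Duhamel's formula and Gronwall's inequality show that $\|w_n(t)\|$ is bounded uniformly in $n$ and $t$. Consequently,
\begin{equation}\label{E:remainder}
\sup_{t\in[0,T]}\|R_n(t)\|\to0.
\end{equation}

Set $y_n(t)=\varrho e^{-i\mu\Theta_t(f)}S(t)h_n$ and $a_0(t)=a(t,t)$. Then $Py_n=y_n$, $y_n(0)=w_n(0)$ and $i\partial_ty_n=|D|y_n+a_0y_n$. Therefore $z_n=w_n-y_n$ satisfies
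\begin{equation*}
z_n(t)=-i\int_0^tS(t-t')P\big(az_n+b\overline{z_n}+(a-a_0)y_n+b\overline{y_n}+R_n\big)(t')\dd t'.
\end{equation*}
The contributions of the last three terms tend to zero in $X$, uniformly in $t$. For $(a-a_0)y_n$, use $S(t')h_n=h_n(\cdot-t')$, then \eqref{E:freeze} with $c=a(t',\cdot+t')$, and dominated convergence in $t'$. For $b\overline{y_n}$ use \eqref{E:nonresonant}, and for $R_n$ use \eqref{E:remainder}. Gronwall's inequality now gives $\|z_n(T)\|\to0$, that is,
\begin{equation*}
\Phi_T(f+\varrho h_n)=\Phi_Tf+\varrho e^{-i\mu\Theta_T(f)}S(T)h_n+o(1)\quad\text{in $X$.}
\end{equation*}
The same expansion holds for $g$. Subtracting the two expansions proves the theorem, because $S(T)h_n$ tends to zero weakly and its norm tends to one.
\end{proof}

\begin{remarks}\ 
\begin{enumerate}[1.]
\item Adding the packet does not change the distance between the data. To separate two solutions by almost $2\varrho$, it is therefore enough to find close data whose phases differ by $\pi$.
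\item The phase is continuous with respect to the norm of $H^1$. We shall see that it is not even locally bounded with respect to the norm of $X$.
\item The phase is nondecreasing in $t$. A large phase acquired in a short time persists, whatever the solution does later. This will allow us to work at a fixed time.
\end{enumerate}
\end{remarks}

We close this section with an upper bound for the defect. Let $Q_N$ be the projection onto the frequencies $|\xi|\le N$. For a bounded set $B\subseteq X$, put
\begin{equation*}
\gamma(B)=\lim_{N\to\infty}\sup_{f\in B}\|f-Q_Nf\|.
\end{equation*}
On the circle, this is the usual formula for the ball measure of noncompactness of $B$. On both the line and the circle, $\gamma(B)=r$ if $B$ is a ball of radius $r$.

\begin{proposition}\label{P:upper}
In the cubic case, for every bounded set $B\subseteq X$ and every $t\in\R$,
\begin{equation*}
\gamma(\Phi_tB)=\gamma(B)\qquad\text{and}\qquad\omega(\Phi_t,B)\le2\gamma(B).
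\end{equation*}
\end{proposition}
\begin{proof}
Fix $M>0$. Let $o(1)$ denote quantities that tend to zero as $N\to\infty$, uniformly in $f\in B$. We have $\|f-Q_Nf\|_{L^2}=o(1)$, and so $\|\Phi_tf-\Phi_tQ_Nf\|_{L^2}=o(1)$ by \eqref{E:yudovich}. All these functions are bounded in $X$, hence in $L^6$, so both statements also hold in $L^4$. By \eqref{E:conservation},
\begin{align*}
\|f-Q_Nf\|^2&=\|f\|^2-\|Q_Nf\|^2=\|\Phi_tf\|^2-\|\Phi_tQ_Nf\|^2+o(1)\\
&\le\|\Phi_tf\|^2-\|Q_M\Phi_tQ_Nf\|^2+o(1)\\
&=\|\Phi_tf-Q_M\Phi_tf\|^2+o(1).
\end{align*}
Taking suprema over $B$, and letting first $N$ and then $M$ tend to infinity, we get $\gamma(B)\le\gamma(\Phi_tB)$. The same inequality for $\Phi_{-t}$ and the bounded set $\Phi_tB$ gives equality.

Next, for $f,g\in B$,
\begin{equation*}
\|\Phi_tf-\Phi_tg\|\le(1+N)^{1/2}\|\Phi_tf-\Phi_tg\|_{L^2}+2\sup_{h\in\Phi_tB}\|h-Q_Nh\|.
\end{equation*}
For fixed $N$, the first term on the right tends to zero uniformly as $\|f-g\|\to0$, by \eqref{E:yudovich}. Letting $N\to\infty$ afterwards, we obtain $\omega(\Phi_t,B)\le2\gamma(\Phi_tB)$.
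\end{proof}

\section{Maximal instability in the energy space}

It remains to produce large phases by small perturbations. We first describe the dilation and its action on products.

Fix $\sigma\in(1,2]$. For $\chi\in C^1[1,\sigma]$, write $\|\chi\|_{C^1}=\sup|\chi|+\sup|\chi'|$ and $I\chi(s)=\int_1^s\chi$. Given $\kappa\in(0,\frac13]$, define a function on $\R$ by
\begin{equation*}
m_\chi(\xi)=\frac\kappa\xi\,\chi(\kappa\log\xi)\quad\text{for $\xi\in[e^{1/\kappa},e^{\sigma/\kappa}]$,}\qquad m_\chi(\xi)=0\quad\text{otherwise.}
\end{equation*}
We set
\begin{equation*}
L_\kappa\chi(x)=\int m_\chi(\xi)e^{ix\xi}\dd\xi.
\end{equation*}
This function belongs to $X^1$ and has only positive frequencies.

\begin{proposition}\label{P:dilation}
Let $\chi\in C^1[1,\sigma]$ and $\varphi=I\chi$. Then
\begin{gather}
\|L_\kappa\chi\|_W\le2\sup|\chi|,\qquad\|L_\kappa\chi\|\le2\sqrt\kappa\,\sup|\chi|,\label{E:L-norms}\\
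|L_\kappa\chi(0)-\varphi(\sigma)|\le3\kappa\|\chi\|_{C^1},\label{E:L-value}
\end{gather}
and
\begin{equation}\label{E:L-power}
\Big\||L_\kappa\chi|^{2k}L_\kappa\chi-L_\kappa\big((k+1)|\varphi|^{2k}\chi\big)-\overline{L_\kappa\big((\varphi^k)'\,\overline\varphi^{\,k+1}\big)}\Big\|_W\le C\kappa,
\end{equation}
where $C$ depends only on $k$ and on an upper bound for $\|\chi\|_{C^1}$.
\end{proposition}
\begin{proof}
Let $\Var$ denote the total variation on $\R$. Inside the support of $m_\chi$ we have $|m_\chi'(\xi)|\le\kappa\|\chi\|_{C^1}\xi^{-2}$. Adding the two jumps at the endpoints, we find
\begin{equation}\label{E:variation}
\Var(m_\chi\mathbf 1_J)\le\frac{3\kappa}\zeta\|\chi\|_{C^1}\quad\text{for $\zeta\ge1$ and every interval $J\subseteq[\zeta,\infty)$.}
\end{equation}
The sum of a function over $\Z$ and its integral over $\R$ differ by at most its variation. So, on both the line and the circle, the substitution $s=\kappa\log\zeta$ gives
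\begin{equation}\label{E:primitive}
\Big|\int_{\zeta\le\xi}m_\chi(\zeta)\dd\zeta-I\chi(\kappa\log\xi)\Big|\le3\kappa\|\chi\|_{C^1}\quad\text{for $\xi\in[e^{1/\kappa},e^{\sigma/\kappa}]$,}
\end{equation}
and the same holds with $\zeta<\xi$. Taking $\xi=e^{\sigma/\kappa}$ proves \eqref{E:L-value}. It also shows that $\int m_1\dd\xi\le1+3\kappa\le2$. Since $(1+\xi)m_1(\xi)^2\le2\kappa m_1(\xi)$, both bounds in \eqref{E:L-norms} follow.

We claim that, for $\chi,\eta\in C^1[1,\sigma]$,
\begin{align}
L_\kappa\chi\cdot L_\kappa\eta&=L_\kappa(\chi\,I\eta)+L_\kappa(\eta\,I\chi)+E_1,\label{E:rule1}\\
L_\kappa\chi\cdot\overline{L_\kappa\eta}&=L_\kappa(\chi\,\overline{I\eta})+\overline{L_\kappa(\eta\,\overline{I\chi})}+E_2,\label{E:rule2}
\end{align}
where $\|E_j\|_W\le24\kappa\|\chi\|_{C^1}\|\eta\|_{C^1}$. The left-hand side of \eqref{E:rule1} equals
\begin{equation*}
\iint m_\chi(\xi)m_\eta(\zeta)e^{ix\xi}e^{ix\zeta}\dd\xi\dd\zeta.
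\end{equation*}
Consider the region $\zeta\le\xi$. Fix $\zeta$ in the support of $m_\eta$ and set $G=m_\chi\mathbf 1_{[\zeta,\infty)}$. Multiplication by $e^{\pm ix\zeta}$ shifts the Fourier transform by $\pm\zeta$, and \eqref{E:variation} yields
\begin{equation*}
\int|G(\xi\mp\zeta)-G(\xi)|\dd\xi\le\zeta\Var G\le3\kappa\|\chi\|_{C^1}.
\end{equation*}
Hence deleting the factor $e^{ix\zeta}$ in this region causes an error of at most $6\kappa\|\chi\|_{C^1}\|\eta\|_{C^1}$ in $W$. What remains has the Fourier transform $m_\chi(\xi)\int_{\zeta\le\xi}m_\eta(\zeta)\dd\zeta$. By \eqref{E:primitive}, it differs from $L_\kappa(\chi\,I\eta)$ by at most the same amount. In the region $\xi<\zeta$ we delete $e^{ix\xi}$ instead, and obtain $L_\kappa(\eta\,I\chi)$. This proves \eqref{E:rule1}. The proof of \eqref{E:rule2} is identical, with $m_\eta(\zeta)e^{ix\zeta}$ replaced by its complex conjugate.

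Since $\varphi(1)=0$, we have $I((\varphi^j)')=\varphi^j$ for $j\in\N$. Induction based on \eqref{E:rule1} and \eqref{E:L-norms} shows that
\begin{equation*}
(L_\kappa\chi)^j=L_\kappa\big((\varphi^j)'\big)+O(\kappa)\quad\text{in $W$.}
\end{equation*}
We obtain \eqref{E:L-power} by applying \eqref{E:rule2} to the pair $(\varphi^{k+1})'$, $(\varphi^k)'$.
\end{proof}

The term with positive frequencies in \eqref{E:L-power} leads to the limiting problem
\begin{equation}\label{E:limit}
i\partial_\tau\psi=\mu(k+1)|\phi|^{2k}\psi,\qquad\phi(\tau,s)=\int_1^s\psi(\tau,s')\dd s',\qquad\psi(0,s)=1,
\end{equation}
for $\tau\ge0$ and $s\in[1,2]$. This is an ordinary differential equation in $C[1,2]$ whose right-hand side is Lipschitz on bounded sets. It preserves $|\psi|$ pointwise, so its solution is global, and
\begin{equation*}
\psi=e^{-i\mu\vartheta},\qquad\vartheta(\tau,s)=(k+1)\int_0^\tau|\phi(\tau',s)|^{2k}\dd\tau'.
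\end{equation*}
These formulas show that $\phi$, $\vartheta$ and $\psi$ belong to $C^1([0,\infty);C^1[1,2])$.

\begin{proposition}\label{P:limit}
The function $\vartheta$ is unbounded on $[0,\infty)\times[1,2]$.
\end{proposition}
\begin{proof}
Suppose that it is bounded. Since $|\partial_s\phi|=1$, H\"older's inequality gives
\begin{equation*}
|\partial_s\vartheta(\tau,s)|\le2k(k+1)\int_0^\tau|\phi(\tau',s)|^{2k-1}\dd\tau'\le K\tau^{\frac1{2k}},
\end{equation*}
with $K>0$ independent of $\tau$ and $s$. Let $\tau$ be so large that $\ell=K^{-1}\tau^{-\frac1{2k}}\le\frac12$. On an interval of length $\ell$, the argument of $\psi(\tau,\cdot)$ varies by at most one. Hence
\begin{equation*}
|\phi(\tau,s+\ell)-\phi(\tau,s)|\ge\ell\cos1\quad\text{for every $s\in[1,\tfrac32]$.}
\end{equation*}
Taking the norm of $L^{2k}(1,\frac32)$, we find $c>0$ such that
\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}\tau}\int_1^2\vartheta(\tau,s)\dd s=(k+1)\int_1^2|\phi(\tau,s)|^{2k}\dd s\ge\frac c\tau
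\end{equation*}
for all large $\tau$. This contradicts the boundedness of $\vartheta$.
\end{proof}

We now transfer this property to \eqref{E:general}.

\begin{proposition}\label{P:phase}
Let $g\in X^1$, $M>0$ and $\varepsilon>0$. Then there are $f\in X^1$ and $T\in(0,\varepsilon)$ such that
\begin{equation*}
\|f-g\|<\varepsilon,\qquad T_f>T\qquad\text{and}\qquad\Theta_T(f)>M.
\end{equation*}
\end{proposition}
\begin{proof}
By Proposition~\ref{P:limit}, there are $\tau_0>0$ and $\sigma\in(1,2]$ such that $\vartheta(\tau_0,\sigma)>M$. We use this $\sigma$ in the definition of $L_\kappa$, and restrict $\psi$ and $\phi$ to $s\in[1,\sigma]$. For a large parameter $A$, set
\begin{equation*}
\kappa=A^{-2k-2},\qquad T=A^{-2k}\tau_0,\qquad v(t)=A\,S(t)L_\kappa\psi(A^{2k}t),\qquad f=g+v(0).
\end{equation*}
In what follows, $t\in[0,T]$, $\tau=A^{2k}t\in[0,\tau_0]$, and all constants are independent of $A$ and $t$. By \eqref{E:L-norms},
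\begin{equation}\label{E:v-size}
\|v(t)\|_W\le2A\qquad\text{and}\qquad\|f-g\|\le2A^{-k}.
\end{equation}

We check that $v$ is an approximate solution. Put $q=\mu\,\partial_s(\phi^k)\,\overline\phi^{\,k+1}$. The function $v(t)$ is the translate of $AL_\kappa\psi(\tau)$ by $t$, and $F$ commutes with translations. Hence \eqref{E:L-power} and \eqref{E:limit} give
\begin{equation*}
F(v(t))=A^{2k+1}\Big(iS(t)L_\kappa\partial_\tau\psi(\tau)+S(-t)\overline{L_\kappa q(\tau)}+O(\kappa)\Big)\quad\text{in $W$.}
\end{equation*}
We insert this into \eqref{E:residual}. The first term contributes exactly $-(v(t)-S(t)v(0))$. As $T\le1$ for large $A$, the left-hand side of \eqref{E:residual} is therefore at most
\begin{equation}\label{E:v-residual}
\|g\|_W+A^{2k+1}\Big\|\int_0^tS(-2t')\overline{L_\kappa q(A^{2k}t')}\dd t'\Big\|_W+CA^{2k+1}\kappa.
\end{equation}
The Fourier transform of the last integral at $-\xi$ vanishes unless $\xi\in[e^{1/\kappa},e^{\sigma/\kappa}]$. For such $\xi$ it equals
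\begin{equation*}
m_1(\xi)\int_0^te^{2it'\xi}\,\overline{q(A^{2k}t',\kappa\log\xi)}\dd t'.
\end{equation*}
Both $q$ and $\partial_\tau q$ are bounded on $[0,\tau_0]\times[1,\sigma]$, and $A^{2k}t\le\tau_0$. An integration by parts bounds the time integral by $C/\xi\le Ce^{-1/\kappa}\le C\kappa$. Thus \eqref{E:v-residual} does not exceed $\|g\|_W+C/A$.

For large $A$ we can now apply Proposition~\ref{P:stability} with $R=2A$ and $\delta=\|g\|_W+1$, because $\Lambda T=(2k+1)4^{2k}\tau_0$ does not depend on $A$. We obtain $T_f>T$ and $\|\Phi_tf-v(t)\|_W\le C$. By \eqref{E:L-value}, the solution $u(t)=\Phi_tf$ then satisfies
\begin{equation*}
u(t,t)=A\,\big(L_\kappa\psi(\tau)\big)(0)+O(1)=A\phi(\tau,\sigma)+O(1).
\end{equation*}
Consequently,
\begin{equation*}
\Theta_T(f)=(k+1)\int_0^{\tau_0}\big|\phi(\tau,\sigma)+O(A^{-1})\big|^{2k}\dd\tau\longrightarrow\vartheta(\tau_0,\sigma)>M
\end{equation*}
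as $A\to\infty$. Since $T\to0$, and $\|f-g\|\to0$ by \eqref{E:v-size}, it suffices to take $A$ large.
\end{proof}

We can now prove the lower bound for all odd powers.

\begin{theorem}\label{T:powers}
Consider \eqref{E:general} on $\R$ or $\T$, with any $k\in\N$, $\mu\in\{-1,1\}$, and either choice of $P$. Let $B\subseteq X$ be an open ball of radius $r$, and let $\varepsilon>0$.
\begin{enumerate}[\upshape(i)]
\item There are $t\in(0,\varepsilon)$ and $f,g\in B\cap X^1$ such that $T_f,T_g>t$ and
\begin{equation}\label{E:separation}
\|f-g\|<\varepsilon,\qquad\|\Phi_tf-\Phi_tg\|>2r-\varepsilon.
\end{equation}
\item Let $t>0$ be such that $T_h>t$ for every $h\in B\cap X^1$. Then there are $f,g\in B\cap X^1$ satisfying \eqref{E:separation} at this time $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $u_0$ be the center of $B$. Fix $\delta>0$ with $7\delta<\min\{\varepsilon,r\}$, and $g_0\in X^1$ with $\|g_0-u_0\|<\delta$. We first find $f_0\in X^1$, and in case (i) also $t\in(0,\varepsilon)$, such that $T_{f_0},T_{g_0}>t$ and
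\begin{equation}\label{E:pi}
\|f_0-g_0\|<\delta,\qquad\Theta_t(f_0)-\Theta_t(g_0)=\pi.
\end{equation}

In case (i), choose $t_0\in(0,\delta)$ with $t_0<T_{g_0}$ and $\Theta_{t_0}(g_0)<1$. Proposition~\ref{P:phase} gives $f_0$ and $T<t_0$ with $\|f_0-g_0\|<\delta$ and $\Theta_T(f_0)>\pi+1$. The difference of the two phases is continuous in time, vanishes at time zero, and exceeds $\pi$ at time $T$. So \eqref{E:pi} holds for some $t\in(0,T)$.

In case (ii), Proposition~\ref{P:phase} gives $f_1\in X^1$ and $T<t$ with $\|f_1-g_0\|<\delta$ and $\Theta_T(f_1)>\Theta_t(g_0)+\pi$. The segment joining $g_0$ to $f_1$ lies in $B\cap X^1$, so $\Theta_t$ is defined and continuous on it. Since $\Theta_t(f_1)\ge\Theta_T(f_1)$, some point $f_0$ of this segment satisfies \eqref{E:pi}.

In both cases, put $\varrho=r-3\delta$, $f=f_0+\varrho h_n$ and $g=g_0+\varrho h_n$. Then $\|f-g\|<\delta$, and $f,g\in B$ for large $n$ because $\|h_n\|\to1$. By Theorem~\ref{T:general} and \eqref{E:pi}, the limit of $\|\Phi_tf-\Phi_tg\|$ as $n\to\infty$ is at least $2\varrho>2r-\varepsilon$. Hence \eqref{E:separation} holds for large $n$.
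\end{proof}

Combining the two bounds, we arrive at \eqref{E:main}.

\begin{theorem}\label{T:main}
Let $\Phi_t$ be the flow of the half-wave equation \eqref{E:hw} on $X=H^{1/2}$, or of the Szeg\H{o} equation \eqref{E:szego} on $X=\Pi H^{1/2}$, on either $\R$ or $\T$. Then
\begin{equation*}
\omega(\Phi_t,B)=2r
\end{equation*}
for every $t\ne0$ and every ball $B\subseteq X$ of radius $r$. In particular, $\Phi_t$ is not uniformly continuous on any nonempty open subset of $X$.
\end{theorem}
\begin{proof}
The isometry $f\mapsto\overline{f(-\,\cdot)}$ of $X$ conjugates $\Phi_t$ to $\Phi_{-t}$, so we may assume that $t>0$. Solutions with data in $X^1$ are global, so Theorem~\ref{T:powers}(ii) gives $\omega(\Phi_t,B)\ge2r$. Proposition~\ref{P:upper} gives the reverse inequality.
\end{proof}

We end with two consequences. The second shows that the norm which controls the usual Lipschitz estimate is infinite for a generic solution of finite energy.

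\begin{corollary}
Let $\Phi_t$ and $X$ be as in Theorem~\ref{T:main}.
\begin{enumerate}[\upshape(i)]
\item For $t\ne0$, the map $\Phi_t\colon X\to X$ is not Fr\'echet differentiable, in the real sense, at any point.
\item For every $f$ in a dense $G_\delta$ subset of $X$, we have $\int_J\|\Phi_tf\|_{L^\infty}^2\dd t=\infty$ for every nondegenerate interval $J$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $\Phi_t$ is differentiable at $u_0$, and let $B_r$ be the ball of radius $r$ centered at $u_0$. On $B_r$, the map $\Phi_t$ differs from a continuous affine map by $o(r)$. Hence $\omega(\Phi_t,B_r)=o(r)$ as $r\to0^+$, contrary to Theorem~\ref{T:main}. This proves (i).

Let $J=[t_1,t_2]$ with rational $t_1<t_2$, and let $M\in\N$. Denote by $U_{J,M}$ the set of those $f\in X$ for which the integral in (ii) exceeds $M$. The norm of $L^\infty$ is lower semicontinuous on $X$, so $U_{J,M}$ is open by Fatou's lemma. If $t_1=0$, it is dense by Proposition~\ref{P:phase} and the density of $X^1$ in $X$. The general case follows because $\Phi_{t_1}$ is a homeomorphism. Baire's theorem, applied to the countably many sets $U_{J,M}$, gives (ii).
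\end{proof}

\end{document}
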